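\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\vep}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\muH}{\mu^{\mathrm H}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Wcont}{W_{\mathrm{cont}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assump}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of the energy transport theorem\\
for acoustic harmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a discrete wave equation on $\Z^3$ whose dispersion relation
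$\omega$ has a conical singularity at $k=0$. Harris, Lukkarinen, Teufel and
Theil proved that, as the lattice spacing $\vep$ tends to zero, the Wigner
transform of the solution splits into a Wigner measure, an H-measure and the
transform of a weak limit, and that these three parts evolve independently.

We prove their theorem using only Parseval's identity, weak compactness and
the convergence theorems for integrals. The initial data are passed through
band-pass filters of width about $\sqrt{\vep|k|}$. Both measures come from a
single limit of the filtered energy densities, and they are positive by
Fatou's lemma. The argument needs $\omega^2$ to be $C^2$ rather than $C^3$,
and it uses tightness of the data only for the energy equality.
\end{abstract}

\section{Introduction}

Small vibrations of a crystal obey the discrete wave equation
\begin{equation}\label{eq:wave}
\ddot u_t(\gamma)=-\sum_{\gamma'\in\Z^3}\alpha(\gamma-\gamma')u_t(\gamma'),
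\qquad \gamma\in\Z^3 .
\end{equation}
A wave packet with wave vector $k\in\T=\R^3/\Z^3$ carries its energy with
velocity $\nabla\omega(k)/(2\pi)$, where $\omega=\sqrt{\hat\alpha}$. For sound
waves $\omega$ is close to a cone $\omega_0(k)=\sqrt{k\cdot A_0k}$ near $k=0$,
so the velocity has no limit there. When energy concentrates at this point,
its limiting distribution in position and wave vector does not determine
where it will go.

Mielke \cite{Mielke} derived a transport equation for the energy on space and
time scales $\vep^{-1}$, under a condition which excludes concentration at the
singular wave vectors faster than $\vep^{1/2}$. For acoustic dispersion
relations this condition was removed by Harris, Lukkarinen, Teufel and Theil
\cite{HLTT}. They describe the limit by a Wigner measure $\mu_t$ on
$\R^3\times\T_*$, where $\T_*=\T\setminus\{0\}$, an H-measure $\muH_t$ on
$\R^3\times S^2$, and a function $\phi_t\in L^2(\R^3)$. These account for
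$|k|\sim1$, $\vep\ll|k|\ll1$ and $|k|\lesssim\vep$, respectively, and they
solve
\begin{align}
\partial_t\mu_t+\tfrac1{2\pi}\nabla\omega(k)\cdot\nabla_x\mu_t&=0,
\label{eq:tr1}\\
\partial_t\muH_t+\tfrac1{2\pi}\nabla\omega_0(\theta)\cdot\nabla_x\muH_t&=0,
\label{eq:tr2}\\
\partial_t^2\phi_t-\tfrac1{(2\pi)^2}\operatorname{div}(A_0\nabla\phi_t)&=0 .
\label{eq:tr3}
\end{align}

The purpose of this paper is to give a short proof of that theorem. We compare
the Wigner transform with a quantity which is positive from the start: the
energy density of the initial field after it has passed through a band-pass
filter centered at $k$. The band must be much wider than $\vep$, or the filter
blurs the macroscopic position. It must be much narrower than $|k|$, or it
blurs the direction of $k$, and with it the velocity. The usual choice
$\vep^{1/2}$ meets both demands only for $|k|\gg\vep^{1/2}$. The geometric
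mean $\sqrt{\vep|k|}$ meets them as soon as $|k|\gg\vep$. In the remaining
range $|k|\lesssim\vep$ no comparison is needed, since there both quantities
pass to the limit by weak convergence. Thus the intermediate wave numbers
require no separate treatment.

Section~\ref{sec:model} recalls the model and the Wigner transform.
The results are stated in Section~\ref{sec:results} and proved in
Sections~\ref{sec:proof} and~\ref{sec:cor}. One elementary lemma is left to
the appendix.

\subsection{Relation with earlier proofs}

The proof in \cite{HLTT} divides the Wigner transform, by smooth cutoffs, into
large, intermediate and small wave numbers and a remainder. The first part is
treated with two theorems on lattice Wigner measures from
\cite[Appendix~B]{LS}. The H-measure is constructed as a distribution by three
nested limits, and it is shown to be a positive measure by a commutator
estimate and the Bochner--Schwartz theorem. Ten further error terms arise on
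the way. Their control involves quantitative bounds on $\omega$ and a
compactness lemma for tight sequences.

In the continuum, a decomposition into three such parts belongs to the theory
of two-microlocal measures of Fermanian Kammerer, Miller and Nier
\cite{Fermanian,Miller,Nier}. That theory is based on pseudodifferential
calculus, and it also obtains the measure on the sphere from a triple limit;
see \cite[Section~2.2]{CFM}. Tartar's one-scale H-measures
\cite[Chapter~32]{Tartar09}, \cite{AEL} combine the Wigner measure and the
H-measure \cite{Tartar90,Gerard} of a weakly null sequence into one object.
They rest on the commutation lemma of H-measure theory. To deduce the present
theorem from either theory, one must still transfer it to the lattice and
treat the singular evolution.

None of these results is used below. The proof contains no commutator
estimate, G{\aa}rding inequality or strong compactness argument. There are no
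cross terms between the weak limit and the rest of the field, and there is one
error term. About $\omega$ we need only its limiting cone and the directional
limits of its gradient.

Several ingredients are borrowed. Compactifying the wave vectors so that the
velocity becomes continuous is an idea of \cite{Mielke}, and the origin is
also replaced by a sphere in \cite{Tartar09}. Comparison with the positive
Husimi transform is a standard way to prove positivity of Wigner measures
\cite{LP}, and it is applied to lattices in \cite{Mielke}. A window whose
width is the square root of the frequency is the device behind Friedrichs'
symmetrization \cite{Friedrichs} and the wave packets of C\'ordoba and
Fefferman \cite{CF}. In fact, (\ref{eq:tau}) below is Friedrichs' symmetrized
symbol, written on a torus and with a sharp window. The short deductions of
the energy equality and of Corollary~\ref{th:cor} follow \cite{HLTT}. The
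contribution of this paper is the observation that, with such a window, the
whole theorem reduces to the two limits (\ref{eq:fatou}) and
(\ref{eq:compare}).

\section{The microscopic model}\label{sec:model}

We represent $k\in\T$ by a point of $[-\frac12,\frac12)^3$. The expressions
$|k|$, $|k|_\infty$, $k/|k|$ and $k/\vep$ refer to this representative, so
$|k-k'|$ is the distance on the torus. Fourier transforms on $\Z^3$ and $\R^3$
are normalized by
\[
\hat\psi(k)=\sum_{\gamma\in\Z^3}\E^{-2\pi\I k\cdot\gamma}\psi(\gamma),
\qquad
\hat\phi(q)=\int_{\R^3}\D x\,\E^{-2\pi\I q\cdot x}\phi(x).
\]

Let $\alpha$ be real and even, with $\hat\alpha=\omega^2\ge0$. A real solution
of (\ref{eq:wave}) is encoded by the complex field
$\hat\psi_t=(\omega\hat u_t+\I\partial_t\hat u_t)/\sqrt2$. The energy of the
solution is $\|\psi_t\|^2_{\ell_2}$, and the equation of motion becomes
\begin{equation}\label{eq:evol}
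\hat\psi_t(k)=\E^{-\I t\omega(k)}\hat\psi_0(k).
\end{equation}
From now on we work with (\ref{eq:evol}), for arbitrary
$\psi_0\in\ell_2(\Z^3)$ and for $\omega$ in the following class.

\begin{defn}\label{def:omega}
A function $\omega:\T\to[0,\infty)$ is a \emph{regular acoustic dispersion
relation} if $\lambda=\omega^2$ is of class $C^2$, vanishes exactly at $k=0$,
and has an invertible Hessian there. We put $A_0=\frac12D^2\lambda(0)$ and
$\omega_0(q)=\sqrt{q\cdot A_0q}$.
\end{defn}

\subsection{Energy density and Wigner transforms}

The test functions and transforms are those of \cite{HLTT}. Write
$\mean{x}=\sqrt{1+|x|^2}$, and let
$\|g\|_N=\sup_x\max_{|\beta|\le N}\mean{x}^N|\partial^\beta g(x)|$ be the
Schwartz norms on $\R^3$.

\begin{defn}\label{def:adm}
A function $a\in C^\infty(\R^3\times\T\times\R^3)$ is \emph{admissible} when
\begin{enumerate}
\item $\sup_{k,q}\|\partial^\beta a(\cdot,k,q)\|_N<\infty$ for all $N$ and all
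multi-indices $\beta$;
\item $a(x,k,q)$ does not depend on $q$ if $|k|_\infty\ge\frac14$;
\item for some $b\in C^\infty(\R^3\times\T\times S^2)$ and every $N$,
\[
\lim_{|q|\to\infty}\ \sup_k
\bigl\|a(\cdot,k,q)-b(\cdot,k,\tfrac q{|q|})\bigr\|_N=0 .
\]
\end{enumerate}
\end{defn}

Thus $b(x,k,\theta)=\lim_{R\to\infty}a(x,k,R\theta)$. In particular, each
Schwartz norm of $b(\cdot,k,\theta)$ is bounded uniformly in $(k,\theta)$, and
$b$ does not depend on $\theta$ if $|k|_\infty\ge\frac14$. A hat on a test
function denotes the Fourier transform in $x$. The functions $\hat a$ and
$\hat b$ are continuous, and
\begin{equation}\label{eq:ab}
|\hat a|,\,|\hat b|\le C\mean{p}^{-4},\qquad
\lim_{|q|\to\infty}\ \sup_{p,k}
\bigl|\hat a(p,k,q)-\hat b(p,k,\tfrac q{|q|})\bigr|=0 .
\end{equation}
Throughout the paper $q_\pm=q\pm\frac p2$ and $a_0(x,q)=a(x,0,q)$.

\begin{defn}
The Wigner transforms of $\psi\in\ell_2(\Z^3)$ at scale $\vep>0$, and of
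$\phi\in L^2(\R^3)$ at scale one, are given for admissible $a$ by
\begin{align*}
\mean{a,W^\vep[\psi]}&=\int_{\R^3}\D p\int_{\T}\D k\,
\overline{\hat a(p,k,\tfrac k\vep)}\;
\overline{\hat\psi(k-\vep\tfrac p2)}\,\hat\psi(k+\vep\tfrac p2),\\
\mean{a_0,\Wcont[\phi]}&=\int_{\R^3}\D p\int_{\R^3}\D q\,
\overline{\hat a(p,0,q)}\;\overline{\hat\phi(q_-)}\,\hat\phi(q_+).
\end{align*}
\end{defn}

It is convenient to regard the continuum as the case $\vep=0$. For $\vep>0$
let $X_\vep=\vep\Z^3$, with $\int_{X_\vep}\D x=\vep^3\sum_{x\in X_\vep}$, and
let $T_\vep=\R^3/\vep^{-1}\Z^3$, with Lebesgue measure and with
representatives in $[-\frac1{2\vep},\frac1{2\vep})^3$. Let $X_0=T_0=\R^3$. For
every $\vep\ge0$ the formula
$\check h(x)=\int_{T_\vep}\D q\,\E^{2\pi\I x\cdot q}h(q)$ defines a unitary map
from $L^2(T_\vep)$ to $L^2(X_\vep)$. The next identity connects energy
densities with Wigner transforms.

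\begin{prop}
For $\vep\ge0$, $h\in L^2(T_\vep)$ and every Schwartz function $g$,
\begin{equation}\label{eq:parseval}
\int_{X_\vep}\D x\,\overline{g(x)}\,|\check h(x)|^2
=\int_{\R^3}\D p\int_{T_\vep}\D q\,
\overline{\hat g(p)}\;\overline{h(q_-)}\,h(q_+).
\end{equation}
\end{prop}

\begin{proof}
Insert $\overline{g(x)}=\int\D p\,\overline{\hat g(p)}\,\E^{-2\pi\I p\cdot x}$.
Parseval's identity gives
\[
\int_{X_\vep}\D x\,\E^{-2\pi\I p\cdot x}|\check h(x)|^2
=\int_{T_\vep}\D q\,\overline{h(q)}\,h(q+p),
\]
and it remains to shift $q$ by $p/2$.
\end{proof}

\section{Main results}\label{sec:results}

Let $\vep$ run through a sequence of positive numbers tending to zero, and let
initial data $\psi^\vep_0\in\ell_2(\Z^3)$ be given.

\begin{assump}\label{as:bounded}
The energies are bounded: $E=\sup_\vep\|\psi_0^\vep\|^2<\infty$.
\end{assump}

The data are called \emph{tight} if
\begin{equation}\label{eq:tight}
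\lim_{R\to\infty}\limsup_{\vep\to0}
\sum_{|\gamma|>R/\vep}|\psi^\vep_0(\gamma)|^2=0 .
\end{equation}
Define $\phi_0^\vep\in L^2(\R^3)$ by
$\hat\phi^\vep_0(q)=\vep^{3/2}\hat\psi_0^\vep(\vep q)$ for
$|q|_\infty\le\frac1{2\vep}$, and $\hat\phi^\vep_0(q)=0$ otherwise. Then
$\|\phi_0^\vep\|=\|\psi_0^\vep\|$.

\begin{thm}\label{th:main}
Let Assumption~\ref{as:bounded} hold, let $\omega$ be a regular acoustic
dispersion relation, and let $\psi^\vep_t$ evolve by (\ref{eq:evol}). There
exist a subsequence, along which $\phi^\vep_0$ converges weakly to some
$\phi_0\in L^2(\R^3)$, and bounded positive Radon measures $\mu_0$ on
$\R^3\times\T_*$ and $\muH_0$ on $\R^3\times S^2$, with the following
property. Along this subsequence, for every admissible $a$ and every $t\in\R$,
\begin{align}
\lim_{\vep\to0}\mean{a,W^\vep[\psi^\vep_{t/\vep}]}
={}&\int_{\R^3\times\T_*}\D\mu_t(x,k)\,\overline{b(x,k,\tfrac k{|k|})}
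\nonumber\\
&+\int_{\R^3\times S^2}\D\muH_t(x,\theta)\,\overline{b(x,0,\theta)}
+\mean{a_0,\Wcont[\phi_t]} .\label{eq:main}
\end{align}
Here $\hat\phi_t=\E^{-\I t\omega_0}\hat\phi_0$, and $\mu_t$, $\muH_t$ are the
images of $\mu_0$, $\muH_0$ under the maps
\[
(x,k)\mapsto\bigl(x+\tfrac t{2\pi}\nabla\omega(k),k\bigr),\qquad
(x,\theta)\mapsto\bigl(x+\tfrac t{2\pi}\nabla\omega_0(\theta),\theta\bigr).
\]
If the data are tight, then along the same subsequence and for every $t$,
\begin{equation}\label{eq:energy}
\lim_{\vep\to0}\|\psi^\vep_0\|^2
=\mu_t(\R^3\times\T_*)+\muH_t(\R^3\times S^2)+\|\phi_t\|^2 .
\end{equation}
\end{thm}

\begin{remark}
This contains \cite[Theorem~3.2]{HLTT}, where $\omega^2\in C^3$ and tightness
are assumed throughout. The formulas for $\mu_t$, $\muH_t$ and $\phi_t$ give
weak solutions of (\ref{eq:tr1})--(\ref{eq:tr3}).
\end{remark}

We also recover \cite[Corollary~3.4]{HLTT}, which says that a subsequence is
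needed only to make the initial data converge.

\begin{cor}\label{th:cor}
In the setting of Theorem~\ref{th:main}, suppose that along the whole sequence
$\phi^\vep_0\rightharpoonup\phi_0$ and $\mean{a,W^\vep[\psi_0^\vep]}$
converges for every admissible $a$. Then exactly one pair of bounded positive
Radon measures $(\mu_0,\muH_0)$ satisfies (\ref{eq:main}) at $t=0$. With this
pair, (\ref{eq:main}) holds for all $t$ along the whole sequence.
\end{cor}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Pass to a subsequence with $\vep\le\frac15$ and
$\phi_0^\vep\rightharpoonup\phi_0$ in $L^2(\R^3)$.

We first join $\T_*$ and $S^2$ into one space. Embed $\T_*$ in $\T\times\R^3$
by
\[
k\mapsto\bigl(k,\ \max(1-4|k|,0)\,k/|k|\bigr),
\]
and let $K$ be the closure of the image. It is a compact metric space, and the
added points form $\{0\}\times S^2$. We write $K=\T_*\cup S^2$. A sequence
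$k_n\in\T_*$ converges to $\theta\in S^2$ exactly when $k_n\to0$ and
$k_n/|k_n|\to\theta$. Given an admissible $a$, put
\begin{align*}
v(k)&=\nabla\omega(k), & B(x,k)&=b(x,k,k/|k|), & &k\in\T_*,\\
v(\theta)&=\nabla\omega_0(\theta), & B(x,\theta)&=b(x,0,\theta),
& &\theta\in S^2 .
\end{align*}
By Lemma~\ref{th:K}, $v$ is continuous on $K$. The function $B$ is continuous
on $\R^3\times K$, since $b$ does not depend on its last argument near the
faces of the cube, where $k/|k|$ jumps. For $t\in\R$ define
\begin{equation}\label{eq:J}
J(x,z)=B\bigl(x+\tfrac t{2\pi}v(z),z\bigr),
\qquad\text{so that}\qquad
\hat J(p,z)=\E^{\I tp\cdot v(z)}\hat B(p,z).
\end{equation}
Then $J$ belongs to the space $C_0(\R^3\times K)$ of continuous functions
vanishing at infinity. Moreover, $\hat J$ is continuous and
$|\hat J|\le C\mean{p}^{-4}$.

Next we rescale the wave vector. On $T_\vep$, $\vep>0$, and on $T_0$ let
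\begin{align*}
f_\vep(q)&=\vep^{3/2}\hat\psi^\vep_0(\vep q), &
\kappa_\vep(q)&=\vep q\in\T_*, &
\omega_\vep(q)&=\vep^{-1}\omega(\vep q),\\
f_0(q)&=\hat\phi_0(q), & \kappa_0(q)&=q/|q|\in S^2, &
\omega_0(q)&=\sqrt{q\cdot A_0q}.
\end{align*}
The maps $\kappa_\vep$ take values in $K$ and are defined except on the null
set $\{0\}$. For $\vep\ge0$ and a function $s$ on $\R^3\times T_\vep$ write
\[
w_\vep(p,q)=\overline{f_\vep(q_-)}\,f_\vep(q_+),\qquad
Q_\vep(s)=\int_{\R^3}\D p\int_{T_\vep}\D q\,s(p,q)\,w_\vep(p,q).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:wbound}
\int_{T_\vep}\D q\,|w_\vep(p,q)|\le\|f_\vep\|^2\le E .
\end{equation}
Both Wigner transforms in (\ref{eq:main}) have this form. Indeed, with
\begin{equation}\label{eq:sigma}
\sigma_\vep(p,q)=\overline{\hat a(p,\vep q,q)}\,
\E^{-\I t(\omega_\vep(q_+)-\omega_\vep(q_-))},\qquad\vep\ge0,
\end{equation}
we have $Q_0(\sigma_0)=\mean{a_0,\Wcont[\phi_t]}$, and for $\vep>0$ the
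substitution $k=\vep q$ gives
$Q_\vep(\sigma_\vep)=\mean{a,W^\vep[\psi^\vep_{t/\vep}]}$.

For each $\vep\ge0$ we shall construct from $f_\vep$ alone a positive measure
$\nu_\vep$ on $\R^3\times K$ of mass at most $E$. We shall prove that
\begin{equation}\label{eq:fatou}
\liminf_{\vep\to0}\int F\,\D\nu_\vep\ge\int F\,\D\nu_0
\qquad\text{for all }0\le F\in C_0(\R^3\times K),
\end{equation}
and that, for all $a$ and $t$,
\begin{equation}\label{eq:compare}
\lim_{\vep\to0}\Bigl(Q_\vep(\sigma_\vep)-\int\overline J\,\D\nu_\vep\Bigr)
=Q_0(\sigma_0)-\int\overline J\,\D\nu_0 .
\end{equation}

These two statements imply (\ref{eq:main}). Choose a further subsequence along
which $\nu_\vep$ converges to a bounded measure $\nu$, weakly-$*$ in the dual
of $C_0(\R^3\times K)$. The choice does not involve $a$ or $t$. By
(\ref{eq:fatou}) the measure $m=\nu-\nu_0$ is positive, and by
(\ref{eq:compare})
\[
\lim_{\vep\to0}\mean{a,W^\vep[\psi^\vep_{t/\vep}]}
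=\int\overline J\,\D m+\mean{a_0,\Wcont[\phi_t]} .
\]
Let $\mu_0$ and $\muH_0$ be the restrictions of $m$ to $\R^3\times\T_*$ and to
$\R^3\times S^2$. In view of (\ref{eq:J}), the last formula is
(\ref{eq:main}).

\subsection*{The filtered energy density}

For $\vep\ge0$ and $q,\eta\in T_\vep$ let $r(q)=\sqrt{1+|q|}$ and
\[
G_\vep(q,\eta)=
\begin{cases}
\bigl(\frac{4\pi}3r(q)^3\bigr)^{-1/2}&\text{if }|\eta-q|<r(q),\\
0&\text{otherwise,}
\end{cases}
\]
where distances are measured in $T_\vep$. If $0<\vep\le\frac15$, then
$r(q)\le\sqrt{1+1/\vep}<\frac1{2\vep}$, so these balls have their Euclidean
volume. Hence, for all $\vep\ge0$,
\begin{equation}\label{eq:norm}
\int_{T_\vep}\D\eta\,G_\vep(q,\eta)^2=1 .
\end{equation}
Also $0\le G_\vep\le1$. Since $r(q)\le1+|q|/2$, we have $G_\vep(q,\eta)=0$
unless $|q|\le2|\eta|+2$.

The field filtered at $\eta$ is
\[
V_\vep(x,\eta)=\int_{T_\vep}\D q\,\E^{2\pi\I x\cdot q}\,
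G_\vep(q,\eta)f_\vep(q),\qquad x\in X_\vep,
\]
and we define the positive measure $\nu_\vep$ by
\begin{equation}\label{eq:nu}
\int F\,\D\nu_\vep=\int_{T_\vep}\D\eta\int_{X_\vep}\D x\,
F(x,\kappa_\vep(\eta))\,|V_\vep(x,\eta)|^2 .
\end{equation}
By Parseval's identity and (\ref{eq:norm}), its mass is $\|f_\vep\|^2\le E$.

To prove (\ref{eq:fatou}), fix $x\in\R^3$ and $\eta\in\R^3\setminus\{0\}$. Let
$x_\vep=\vep\lfloor x/\vep\rfloor\in X_\vep$, with the integer part taken in
each coordinate. For small $\vep$ the support bound on $G_\vep$ gives
\[
V_\vep(x_\vep,\eta)=\int_{\R^3}\D q\,\E^{2\pi\I x_\vep\cdot q}\,
G_0(q,\eta)\,\hat\phi_0^\vep(q).
\]
Here $\E^{2\pi\I x_\vep\cdot q}G_0(q,\eta)$ converges strongly in $L^2(\D q)$
and $\hat\phi^\vep_0$ converges weakly. Therefore
$V_\vep(x_\vep,\eta)\to V_0(x,\eta)$. In addition,
$\kappa_\vep(\eta)\to\kappa_0(\eta)$ in $K$. Now write (\ref{eq:nu}) as
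\[
\int F\,\D\nu_\vep=\int_{|\eta|_\infty<\frac1{2\vep}}\D\eta\int_{\R^3}\D x\,
F(x_\vep,\kappa_\vep(\eta))\,|V_\vep(x_\vep,\eta)|^2 .
\]
Fatou's lemma yields (\ref{eq:fatou}).

\subsection*{Comparison with the Wigner transform}

Apply (\ref{eq:parseval}) with $h=G_\vep(\cdot,\eta)f_\vep$ and
$g=J(\cdot,\kappa_\vep(\eta))$, and integrate over $\eta$. For every
$\vep\ge0$ this gives $\int\overline J\,\D\nu_\vep=Q_\vep(\tau_\vep)$, where
\begin{equation}\label{eq:tau}
\tau_\vep(p,q)=\int_{T_\vep}\D\eta\,G_\vep(q_-,\eta)\,G_\vep(q_+,\eta)\,
\overline{\hat J(p,\kappa_\vep(\eta))}.
\end{equation}
By (\ref{eq:norm}) and the Cauchy--Schwarz inequality, the weight
$G_\vep(q_-,\eta)G_\vep(q_+,\eta)\,\D\eta$ has mass at most one. Together with
(\ref{eq:wbound}) this justifies the change in the order of integration. It
also shows that $|\tau_\vep|\le C\mean{p}^{-4}$.

Thus (\ref{eq:compare}) states that $Q_\vep(s_\vep)\to Q_0(s_0)$ for
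$s_\vep=\sigma_\vep-\tau_\vep$. We use the following criterion.

\begin{lemma}\label{th:weak}
Let $s_\vep$, $\vep\ge0$, be measurable functions on $\R^3\times T_\vep$ with
$|s_\vep(p,q)|\le C\mean{p}^{-4}$, where $C$ does not depend on $\vep$.
Suppose that, for every $p\in\R^3$,
\begin{enumerate}
\item[(i)] $s_\vep(p,q)\to s_0(p,q)$ for each fixed $q\in\R^3$;
\item[(ii)] $s_\vep(p,q_\vep)\to0$ whenever $\vep\to0$ along a subsequence and
$q_\vep\in T_\vep$ satisfies $|q_\vep|\to\infty$.
\end{enumerate}
Then $Q_\vep(s_\vep)\to Q_0(s_0)$.
\end{lemma}

We check (i) and (ii) for $\sigma_\vep-\tau_\vep$, and then prove the lemma.

\subsection*{Small wave numbers}

Fix $p$ and $q$. By Lemma~\ref{th:K}, $\omega_\vep(q_\pm)\to\omega_0(q_\pm)$,
and hence $\sigma_\vep(p,q)\to\sigma_0(p,q)$. For small $\vep$ the weight in
(\ref{eq:tau}) is the same as for $\vep=0$. Since
$\kappa_\vep(\eta)\to\kappa_0(\eta)$ for $\eta\ne0$, dominated convergence
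gives $\tau_\vep(p,q)\to\tau_0(p,q)$. This is (i).

\subsection*{Large wave numbers}

Fix $p$, and let $q=q_\vep$ be as in (ii). Since $K$ is compact, it suffices
to consider subsequences along which $\kappa_\vep(q)$ converges to some
$z\in K$. We show that $\sigma_\vep(p,q)$ and $\tau_\vep(p,q)$ both tend to
$\overline{\hat J(p,z)}$.

Put $r=r(q)$, and let $U_\vep\subset T_\vep$ be the ball of radius $r+|p|$
about $q$. We have $r\to\infty$ and $r+|p|=o(|q|)$. Hence $0\notin U_\vep$ for
small $\vep$, and by Lemma~\ref{th:K}
\begin{equation}\label{eq:shrink}
\kappa_\vep(\eta)\to z\quad\text{uniformly for }\eta\in U_\vep .
\end{equation}

Since $\nabla\omega_\vep=v\circ\kappa_\vep$ on $U_\vep$ and $v$ is continuous,
\[
\omega_\vep(q_+)-\omega_\vep(q_-)
=\int_{-1/2}^{1/2}\D y\;p\cdot v(\kappa_\vep(q+yp))\ \to\ p\cdot v(z).
\]
By (\ref{eq:ab}),
$\hat a(p,\vep q,q)=\hat B(p,\kappa_\vep(q))+o(1)\to\hat B(p,z)$. Comparing
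(\ref{eq:sigma}) with (\ref{eq:J}), we find that
$\sigma_\vep(p,q)\to\overline{\hat J(p,z)}$.

For $\tau_\vep$, note that $|r(q_\pm)-r|\le|p|/4$. Each of the two balls with
center $q_\pm$ and radius $r(q_\pm)$ therefore lies in $U_\vep$ and contains
the ball of radius $r-|p|$ about $q$. The weight in (\ref{eq:tau}) is thus
carried by $U_\vep$, and its mass lies between $(r-|p|)^3/(r+|p|)^3$ and $1$.
So the mass tends to one, and (\ref{eq:shrink}) gives
$\tau_\vep(p,q)\to\overline{\hat J(p,z)}$. This is (ii).

\begin{proof}[Proof of Lemma \ref{th:weak}]
The change of variables $(p,q)\mapsto(q_-,q_+)$ preserves Lebesgue measure.
Hence the functions $\overline{\hat\phi^\vep_0(q_-)}\,\hat\phi^\vep_0(q_+)$
are bounded in $L^2(\R^6)$. They converge weakly to $w_0$, as one sees by
testing with products $g_1(q_-)g_2(q_+)$ of $L^2$ functions, whose span is
dense. On $D_R=\{|p|\le R,\ |q|\le R\}$ they coincide with $w_\vep$ once
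$\vep<1/(3R)$. By (i) and dominated convergence, $s_\vep\to s_0$ strongly in
$L^2(D_R)$. Consequently, for every $R$,
\begin{equation}\label{eq:inner}
\int_{D_R}\D p\,\D q\,s_\vep w_\vep\ \to\ \int_{D_R}\D p\,\D q\,s_0w_0 .
\end{equation}
The right hand side tends to $Q_0(s_0)$ as $R\to\infty$, because $s_0w_0$ is
integrable.

The left hand side differs from $Q_\vep(s_\vep)$ by at most
$\int\D p\,\rho_{\vep,R}(p)$, where
\[
\rho_{\vep,R}(p)=\int_{\{q\in T_\vep:\ (p,q)\notin D_R\}}\D q\,
|s_\vep w_\vep|\le CE\mean{p}^{-4}.
\]
For $R\ge|p|$, (\ref{eq:wbound}) gives
$\rho_{\vep,R}(p)\le E\sup_{|q|>R}|s_\vep(p,q)|$. So (ii) implies
$\lim_{R\to\infty}\limsup_{\vep\to0}\rho_{\vep,R}(p)=0$ for every $p$. By the
reverse Fatou lemma and dominated convergence,
\[
\limsup_{\vep\to0}\int\D p\,\rho_{\vep,R}(p)
\le\int\D p\,\limsup_{\vep\to0}\rho_{\vep,R}(p)\to0
\qquad\text{as }R\to\infty .
\]
Together with (\ref{eq:inner}) this proves the lemma.
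\end{proof}

We have now proved (\ref{eq:compare}), and with it (\ref{eq:main}).

\subsection*{Energy equality}

Let $\chi\in C_c^\infty(\R^3,[0,1])$ equal one on the unit ball. Use
(\ref{eq:main}) with $t=0$ and $a(x,k,q)=\chi(x/R)$. By (\ref{eq:parseval})
with $h=f_\vep$ and with $h=f_0$, it reads
\[
\lim_{\vep\to0}\sum_{\gamma\in\Z^3}\chi(\vep\gamma/R)\,|\psi_0^\vep(\gamma)|^2
=\int\D m(x,z)\,\chi(x/R)+\int_{\R^3}\D x\,\chi(x/R)\,|\phi_0(x)|^2 .
\]
The sum differs from $\|\psi^\vep_0\|^2$ by at most
$\sum_{|\gamma|>R/\vep}|\psi^\vep_0(\gamma)|^2$. If (\ref{eq:tight}) holds,
letting $R\to\infty$ shows that $\|\psi^\vep_0\|^2$ converges to
$m(\R^3\times K)+\|\phi_0\|^2$. This is (\ref{eq:energy}) for $t=0$, and none
of the three terms on its right hand side depends on $t$.
Theorem~\ref{th:main} is proved. \qed

\section{Proof of Corollary \ref{th:cor}}\label{sec:cor}

At $t=0$ the hypotheses fix the left hand side and the last term of
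(\ref{eq:main}). The choice $a=g(x,k)$ with
$g\in C_c^\infty(\R^3\times\T_*)$ then determines $\mu_0$. Next, let $\chi$ be
smooth, equal to one near the origin, and supported in the open ball of radius
$\frac14$. For $g\in C_c^\infty(\R^3\times S^2)$ the function
\[
a(x,k,q)=g(x,q/|q|)\,\chi(k)\,(1-\chi(q))
\]
is admissible and has $b(x,0,\theta)=g(x,\theta)$. As $\mu_0$ is already
known, these functions determine $\muH_0$. This proves uniqueness.

By Theorem~\ref{th:main}, every subsequence has a further subsequence along
which (\ref{eq:main}) holds for all $a$ and $t$. We have just seen that the
triple $(\mu_0,\muH_0,\phi_0)$ is the same for all of them. Hence
(\ref{eq:main}) holds along the whole sequence. \qed

\appendix

\section{Technicalities}

The space $K$ and the function $v$ were defined at the beginning of
Section~\ref{sec:proof}.

\begin{lemma}\label{th:K}
Let $\omega$ be a regular acoustic dispersion relation.
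\begin{enumerate}
\item The function $v$ is continuous on $K$, and
$\vep^{-1}\omega(\vep q)\to\omega_0(q)$ as $\vep\to0$ for every $q\in\R^3$.
\item If $k_n,k_n'\in\T_*$, $k_n\to z$ in $K$, and $|k_n'-k_n|=o(|k_n|)$, then
$k_n'\to z$ in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\lambda=\omega^2$ has a minimum at $0$, with invertible Hessian.
So $\nabla\lambda(0)=0$ and $A_0$ is positive definite. As $k\to0$, Taylor's
formula gives $\lambda(k)=\omega_0(k)^2+o(|k|^2)$ and
$\nabla\lambda(k)=2A_0k+o(|k|)$. Hence $\omega(k)=\omega_0(k)(1+o(1))$ and
\[
\nabla\omega(k)=\frac{\nabla\lambda(k)}{2\omega(k)}
=\frac{A_0k}{\omega_0(k)}+o(1)=\nabla\omega_0\bigl(\tfrac k{|k|}\bigr)+o(1).
\]
Since $\nabla\omega$ is continuous on $\T_*$ and $\nabla\omega_0$ is
continuous on $S^2$, the first assertion follows.

In the second assertion $|k'_n-k_n|\to0$, which settles the case $z\in\T_*$.
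If $z\in S^2$, then $k_n$ and $k_n'$ tend to $0$ in $\T$, and for large $n$
\[
\Bigl|\frac{k_n'}{|k_n'|}-\frac{k_n}{|k_n|}\Bigr|
\le\frac{2|k_n'-k_n|}{|k_n|}\to0 . \qedhere
\]
\end{proof}

\end{document}
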